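\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsfonts, amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Pseudoline Arrangements with Dirac Constant $3/8$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct arrangements of $n$ pseudolines in which every member is incident to at most $(3/8+o(1))n$ vertices, improving the bound $4n/9$ of Lund, Purdy and Smith.
No vertex of our arrangements lies on more than six pseudolines, and we show that $3/8$ is the optimal constant for such arrangements.

We also prove that every nontrivial arrangement has a member incident to at least $(1/4-o(1))n$ vertices, and that $1/4$ can be replaced by $1/3$ if all vertices have multiplicity $o(n)$.
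\end{abstract}

\section{Introduction}\label{sec:introduction}

Some facts about incidences between points and lines are topological, while others depend on the lines being straight.
Pseudolines let us tell the two kinds apart.
An \emph{arrangement of pseudolines} is a finite set of simple closed curves in the real projective plane, every two of which have exactly one common point, where they cross.
A \emph{vertex} is a point on at least two of the curves, and its \emph{multiplicity} is the number of curves through it.
An arrangement is \emph{nontrivial} if it has more than one vertex.
For an arrangement $L$, we write $m(L)$ for the largest multiplicity of a vertex, and $r(L)$ for the largest number of vertices on a member of $L$.

The following conjecture goes back to Dirac \cite{Dir51}.
\begin{conj}[Strong Dirac]\label{conj:strong}
There is a constant $c$ such that every nontrivial arrangement $L$ of $n$ straight lines satisfies $r(L)\geq n/2-c$.
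\end{conj}

Lund, Purdy and Smith \cite{LPS14} showed that this fails for pseudolines, by giving arrangements with $n=18j+7$ and $r(L)\leq 8j+2<4n/9$.
Their arrangements have a vertex of multiplicity $(n-1)/3$.
They asked for the best constant in place of $4/9$ (their Problem~1), and whether a constant below $1/2$ is possible without a vertex of linear multiplicity (their Problem~3).
Our main result lowers the constant and answers the second question.

\begin{thm}\label{thm:main}
For every $\epsilon>0$ and every sufficiently large $n$, there is an arrangement $L$ of $n$ pseudolines with $m(L)\leq 6$ and
\[r(L)\leq (3/8+\epsilon)n.\]
\end{thm}

For arrangements of this multiplicity, the constant cannot be improved.

\begin{thm}\label{thm:sharp}
Every arrangement $L$ of $n\geq 17$ pseudolines with $m(L)\leq 6$ satisfies $r(L)>3(n-1)/8$.
\end{thm}

The general lower bound $r(L)=\Omega(n)$ is due to Beck \cite{Beck83} and to Szemer\'edi and Trotter \cite{ST83}.
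For straight lines, Han \cite{Han17} deduced $r(L)\geq n/3+1$ from an inequality of Langer \cite{Lan03}.
Langer's inequality now has elementary proofs \cite{dBP26,KL26}, but they use coordinates, and its extension to pseudolines is a conjecture of de Borbon and Panov \cite{dBP24}.
For pseudolines, Dumitrescu \cite{Dum22} proved $r(L)\geq n/845$.
We prove the following.

\begin{thm}\label{thm:lower}
Every nontrivial arrangement $L$ of $n$ pseudolines satisfies $r(L)\geq(1/4-o(1))n$.
If $m(L)=o(n)$, then $r(L)\geq (1/3-o(1))n$.
\end{thm}

The constant sought in Problem~1 of \cite{LPS14} therefore lies between $1/4$ and $3/8$.
We do not determine it, and we do not settle Conjecture \ref{conj:strong} for straight lines.

In Section \ref{sec:construction}, we show how to turn any periodic arrangement into an arrangement of pseudolines, and deduce Theorem \ref{thm:main}.
In Section \ref{sec:lower}, we prove Theorems \ref{thm:sharp} and \ref{thm:lower}.
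In Section \ref{sec:open}, we list the questions that remain.

\section{The construction}\label{sec:construction}

The arrangements of \cite{LPS14} were first studied by Berman \cite{Ber08}, using Eppstein's method of generating a symmetric arrangement from a few ``beams'' in a wedge.
We also generate our arrangements from beams by rotation.
However, we use many beams, and we lead them through concentric layers, each filled with a periodic pattern.
The layering is analogous to the laminates of the calculus of variations \cite{Mul99}.

All curves below are piecewise linear, and any two meet in finitely many points, at which they cross.

\subsection{Patterns and bands}\label{sec:patterns}

A \emph{pattern} is a finite set $A$ of simple, closed, noncontractible curves on the torus $\R^2/\Z^2$, not pairwise disjoint, such that all crossings of any two given curves have the same sign.
Thus, if $u_\gamma\in\Z^2$ is the homology class of $\gamma$ for some orientation, then $\gamma$ and $\gamma'$ cross exactly $|\det(u_\gamma,u_{\gamma'})|$ times.
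Let $v(\gamma)$ be the number of vertices on $\gamma$, and put
\[
c(\gamma)=\sum_{\gamma'\in A}|\det(u_\gamma,u_{\gamma'})|,\qquad
C(A)=\sum_{\gamma\in A}c(\gamma),\qquad
\rho(A)=\frac{1}{C(A)}\sum_{\gamma\in A}v(\gamma).
\]
Here $c(\gamma)$ counts the crossings of $\gamma$, with a vertex of multiplicity $i$ counted $i-1$ times. In particular $0<v(\gamma)\leq c(\gamma)$.

\begin{thm}\label{thm:transfer}
Let $A$ be a pattern with no vertex of multiplicity greater than $m$, and let $\epsilon>0$.
For every sufficiently large $n$, there is an arrangement $L$ of $n$ pseudolines with $m(L)\leq m$ and $r(L)\leq(\rho(A)+\epsilon)n$.
\end{thm}

To deduce Theorem \ref{thm:main}, take the six curves on which
\[x,\quad y,\quad x+y,\quad x-y,\quad 2x+y,\quad x+2y\]
respectively are integers.
This is an affine image of the triangular lattice together with its medians.
It has a vertex of multiplicity $6$ at the origin, triple points at $\pm(\frac13,\frac13)$, and double points at $(\frac12,0)$, $(0,\frac12)$ and $(\frac12,\frac12)$.
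These account for all $24$ pairwise crossings, so
\[\rho(A)=\frac{6+2\cdot3+3\cdot 2}{48}=\frac38.\]

The rest of this section proves Theorem \ref{thm:transfer}.
A \emph{band} is the annulus $(\R/\Z)\times[0,1]$ together with a linearly ordered finite set of simple arcs, called \emph{strands}, that run from the bottom to the top and obey the following rule.
\begin{quote}
Whenever two strands cross, the later one passes from the left of the earlier one to its right.
\end{quote}
Strands have distinct ends unless stated otherwise.
The \emph{displacement} of a strand is the change in the horizontal coordinate along a lift of it.
We need two kinds of bands.

A \emph{connector} joins $N$ prescribed points on the bottom to $N$ prescribed points on the top, in a prescribed way.
Take the $i^{\rm th}$ strand to be the straight segment with the required ends and with displacement in $[i,i+1)$, and perturb the strands so that all vertices are double points.
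The displacements and the number of crossings are bounded in terms of $N$.

A \emph{block} is cut from a pattern.
Call a primitive vector $w\in\Z^2$ a \emph{cut} of $A$ if it is parallel to no $u_\gamma$.
The next lemma is a version of Levi's enlargement lemma for the torus.

\begin{lem}\label{lem:cut}
For every cut $w$, there is a simple closed curve $\beta$ of class $w$ that avoids the vertices of $A$ and crosses each $\gamma\in A$ exactly $|\det(w,u_\gamma)|$ times.
\end{lem}
\begin{proof}
Among simple closed curves of class $w$ that avoid the vertices, choose $\beta$ with the fewest crossings.
Suppose that it crosses some $\gamma$ more than $|\det(w,u_\gamma)|$ times.
By the bigon criterion \cite[Proposition 1.7]{FM12}, an arc of $\beta$ and an arc of $\gamma$ bound a disc.
Choose such a disc, over all $\gamma\in A$, that is minimal under inclusion.
Neither $\beta$ nor $\gamma$ enters its interior.
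An arc of another curve across the disc cannot have both ends on $\beta$, by minimality.
It cannot have both ends on $\gamma$, since these would be crossings of opposite signs.
So every such arc has one end on each side, and pushing $\beta$ across the disc reduces the number of crossings by two, a contradiction.
\end{proof}

Given a cut $w$, choose positively oriented coordinates in which $w=(1,0)$ and $\beta$ is the circle $y=0$.
Orient each $\gamma$ so that $u_\gamma=b_\gamma(\sigma_\gamma,1)$ with $b_\gamma>0$, and put $F=\sum_\gamma b_\gamma$.
Let $q$ and $H$ be positive integers, with $H$ divisible by every $b_\gamma$.
Lift the pattern to the strip $0\leq y\leq H$, take the quotient by the horizontal translation of length $q$, and rescale.
Each $\gamma$ crosses $\beta$ only upwards, so it gives $qb_\gamma$ disjoint strands, each of which runs $H/b_\gamma$ times around $\gamma$.
A strand coming from $\gamma$ therefore has
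\begin{equation}\label{eq:block}
Hv(\gamma)/b_\gamma\ \text{ vertices},\qquad Hc(\gamma)/b_\gamma\ \text{ crossings},\qquad \text{displacement }\ H\sigma_\gamma/q.
\end{equation}
Order the strands by increasing $\sigma_\gamma$, keeping the strands of each curve consecutive.
Curves with equal $\sigma_\gamma$ are disjoint, so ties may be broken in any way.
The result is a band, the \emph{block of width $q$ and height $H$}.

Divide $(-1,1)$ into $qF$ equal intervals and assign them to the strands in order.
The strands of $\gamma$ then occupy an interval $I_\gamma$ of length $2b_\gamma/F$, which does not depend on $q$ or $H$.

\subsection{Balancing a pattern}\label{sec:balance}

The ratio $\rho(A)$ is only an average.
In the example above, $v(\gamma)/c(\gamma)$ is $1/3$ for three of the curves and $2/5$ for the other three.
We now even out these ratios.

Fix $m$ and $\rho\in(0,1)$.
Call a pattern $A$ \emph{admissible} if its multiplicities are at most $m$ and $\rho(A)<\rho$.
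The \emph{excess} of a curve or strand is its number of vertices minus $\rho$ times its number of crossings.
Write $e(\gamma)=v(\gamma)-\rho c(\gamma)$ and $x^+=\max(x,0)$, and put
\[D(A)=\frac{1}{C(A)}\sum_{\gamma\in A} e(\gamma)^+.\]

\begin{lem}\label{lem:balance}
If there is an admissible pattern, then there are admissible patterns with $D(A)$ arbitrarily small.
\end{lem}
\begin{proof}
Let $A$ be admissible, and write $C=C(A)$.
For a cut $w$, define $f_w$ on $(-1,1)$ by
\[f_w(t)=\frac{e(\gamma)}{C\,|I_\gamma|}\qquad (t\in I_\gamma).\]
Then $\int f_w=\rho(A)-\rho$ and $\int f_w^+=D(A)$.

\emph{Mixing two cuts.}
Let $w$ and $w'$ be cuts, with totals $F$ and $F'$.
For large and suitably divisible $H$, take the block for $w$ of width $F'$ and height $HF$, and the block for $w'$ of width $F$ and height $HF'$.
Both have $FF'$ strands.
Join the top of each block to the bottom of the other by a connector that matches the strands in order.
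By the crossing rule, this gives a pattern $A_H$, and its multiplicities are at most $m$.
By \eqref{eq:block}, $C(A_H)=2FF'HC+O(1)$, and the curve whose interval contains $t$ has excess $2HC(f_w(t)+f_{w'}(t))+O(1)$.
As $H\to\infty$, it follows that $\rho(A_H)\to\rho(A)$, so that $A_H$ is eventually admissible, and that
\begin{equation}\label{eq:mix}
D(A_H)\to\frac12\int(f_w+f_{w'})^+=D(A)-\frac12\int_{\{f_wf_{w'}<0\}}\min(|f_w|,|f_{w'}|).
\end{equation}
We will show that if $D(A)\geq\delta>0$, then two cuts make the last integral at least $c_0\delta^3$, where $c_0>0$ is an absolute constant.
This proves the lemma.
Indeed, if the infimum of $D$ were $\delta>0$, then applying \eqref{eq:mix} to a pattern with $D(A)<\delta+c_0\delta^3/4$ would give a contradiction.

\emph{Choosing the cuts.}
Let $K$ be the Minkowski sum of the segments $[-u_\gamma/2,u_\gamma/2]$.
By John's theorem, we may choose a Euclidean norm in which $K$ contains the unit disc and lies in the concentric disc of radius $\sqrt2$.
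Up to one common factor, $C$ is twice the area of $K$, and $c(\gamma)$ is $|u_\gamma|$ times the width of $K$ perpendicular to $u_\gamma$.
Hence
\begin{equation}\label{eq:john}
|u_\gamma|/7\leq c(\gamma)/C\leq |u_\gamma|/2.
\end{equation}

Divide the boundary of $K$ into translates of the segments above, two for each $\gamma$.
Let $P^{+}$ be the union of those with $e(\gamma)/c(\gamma)\geq\delta/2$, and let $P^-$ be the union of those with $e(\gamma)/c(\gamma)\leq-\delta/2$.
Since $\sum e(\gamma)<0$, the positive and the negative parts of $e$ each sum to at least $\delta C$.
Also $|e(\gamma)|\leq c(\gamma)$.
So the curves contributing to either of $P^\pm$ have $\sum c(\gamma)\geq\delta C/2$, and by \eqref{eq:john} both sets have length at least $\delta$.

Let $\nu_\phi$ be the unit vector at angle $\phi$, and let $h(\phi)=\max_{\xi\in K}\langle\xi,\nu_\phi\rangle$.
Regarding $\nu_\phi$ as pointing upwards, let $\xi(\phi,t)$ be the left end of the chord of $K$ on the line $\langle\xi,\nu_\phi\rangle=t\,h(\phi)$.
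Suppose that $\nu_\phi$ is the upward normal of a cut $w$.
Then the left side of $K$ consists of the vectors $u_\gamma$ in order of increasing $\sigma_\gamma$.
If ties in the block are broken in the same order, then $\xi(\phi,t)$ lies on the segment of $\gamma$ for $t\in I_\gamma$.
Moreover $|I_\gamma|=\langle u_\gamma,\nu_\phi\rangle/h(\phi)\leq|u_\gamma|$.
By \eqref{eq:john}, it follows that
\begin{equation}\label{eq:signs}
\pm f_w(t)\geq\delta/14\quad\text{whenever }\xi(\phi,t)\in P^\pm,
\end{equation}
apart from finitely many values of $t$.

Fix $t$ with $|t|\leq1/2$.
The chord passes through $t\,h(\phi)\nu_\phi$, which is the centre of a disc of radius $1/4$ inside $K$.
So the chord meets the boundary of $K$ at an angle bounded away from zero.
Since $h$ is $\sqrt2$-Lipschitz, the map $\phi\mapsto\xi(\phi,t)$ is Lipschitz with an absolute constant.
It winds once around the origin, so it covers the boundary of $K$.
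Hence each of the two sets $\{\phi:\xi(\phi,t)\in P^\pm\}$ has measure $\Omega(\delta)$.
By Fubini's theorem, there are $\phi$ and $\phi'$, neither normal to an edge of $K$, for which
\[\{t:\ \xi(\phi,t)\in P^+\text{ and }\xi(\phi',t)\in P^-\}\]
has measure $\Omega(\delta^2)$.
This measure is continuous at $(\phi,\phi')$, so we may take both directions to be upward normals of cuts.
By \eqref{eq:signs}, the last integral in \eqref{eq:mix} is then $\Omega(\delta^3)$.
\end{proof}

\subsection{From a pattern to pseudolines}\label{sec:stack}

Theorem \ref{thm:transfer} is trivial if $\rho(A)=1$.
Otherwise, fix $\rho$ with $\rho(A)<\rho<\min(1,\rho(A)+\epsilon)$, and a small $\eta>0$.
By Lemma \ref{lem:balance}, we may replace $A$ by an admissible pattern with $D(A)\leq\eta$.
Fix a cut of it.
Put $\sigma(t)=\sigma_\gamma$ for $t\in I_\gamma$, and
\[g(t)=\sigma(t)-\sigma(-t)\qquad(0<t<1).\]
This is a nonnegative, nondecreasing step function.
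Its maximum $g_1$ and its integral $\bar g$ are positive, because the $\sigma_\gamma$ are not all equal.

Let $J$ be a large integer, and let $N=JF$.
There will be $N$ \emph{beams}.
Beam $i$ has two \emph{arms}, labelled $-i$ and $i$, and the arms are ordered by their labels.
For $1\leq j\leq J$, the arms $\pm1,\dots,\pm jF$ will be the strands of a block of width $2j$.
In this block, the intervals of the arms $\pm i$ have midpoints $\pm t_{ij}$, where $t_{ij}=(i-\frac12)/(jF)$.
If the block has height $H_j$, then by \eqref{eq:block} the displacements of these two arms differ by $g(t_{ij})H_j/(2j)$.
We choose the heights so that the total difference is nearly the same for most beams.

\begin{lem}\label{lem:heights}
There are $\lambda_1,\dots,\lambda_J\geq0$ such that the sums $S(i)=\sum_{j\geq i/F}\lambda_j\,g(t_{ij})$ satisfy $S(i)\leq1$ for all $i$, and $\sum_{i=1}^N(1-S(i))=O(\sqrt J)$.
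The implied constant depends only on the pattern and the cut.
\end{lem}
\begin{proof}
Choose $\lambda_J,\lambda_{J-1},\dots,\lambda_1$ in turn so that $S(jF)=1$.
The coefficient of $\lambda_j$ in this equation is $g_1>0$.
For $j<J$, monotonicity of $g$ shows that the other terms sum to at most $S((j+1)F)=1$.
Thus $\lambda_j\geq0$.
On each group $(j-1)F<i\leq jF$, the function $S$ is nondecreasing, so $S\leq 1$.

Summing over $i$ gives $\sum_j\lambda_j\,jF\bar g\leq JF$.
With $j_0=\lceil\sqrt J\rceil$, this implies $\sum_{j>j_0}\lambda_j\leq\sqrt J/\bar g$.
On the $j^{\rm th}$ group, $1-S(i)$ is at most the increase of $S$ across that group.
These increases, over all groups with $j>j_0$, sum to at most $g_1\sum_{j>j_0}\lambda_j$.
Therefore $\sum_i(1-S(i))\leq Fj_0+Fg_1\sqrt J/\bar g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Fix $J$ so large that $\sum_i(1-S(i))\leq\eta N/2$.
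Let $k$ be a large odd integer.
From now on, implied constants may depend on anything except $k$.
Choose positive heights $H_j$, divisible by every $b_\gamma$, with
\[H_j/(2j)=(1-\eta)\lambda_j\,k/2+O(1).\]

Each beam $i$ starts in a band of its own, in which the arms $\pm1,\dots,\pm(i-1)$ are vertical.
The arms $-i$ and $i$ leave a common point, the \emph{apex}, on the bottom of this band.
Arm $-i$ is vertical, and arm $i$ is straight with displacement $W_i+\theta_i$.
Here $\theta_i\in(0,1)$ is chosen so that the upper ends are distinct, and $W_i\geq0$ is an integer to be chosen below.
The crossing rule holds, and all crossings are double points.

Now stack bands from the bottom upwards.
For $j=1,\dots,J$ in turn, we place
\begin{itemize}
\item the starting bands of the beams $(j-1)F+1,\dots,jF$;
\item a connector, followed by the block of width $2j$ and height $H_j$.
\end{itemize}
We finish with a connector that takes the arms $\pm i$ to points $x_i$ and $x_i+\frac12$ of the top circle, these $2N$ points being distinct.

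The total displacements of the arms $i$ and $-i$ differ by
\[(1-\eta)S(i)\,k/2+W_i+O(1),\]
and this difference lies in $\Z+\frac12$.
Changing $W_i$ affects no other band.
Since $k$ is odd and large, we can choose $W_i\geq0$ to make the difference exactly $k/2$.
Then
\begin{equation}\label{eq:winding}
\sum_iW_i\leq\eta Nk.
\end{equation}

Pass to the $k$-fold cyclic cover of the stack.
Close its bottom circle with a disc, and identify antipodal points of its top circle.
This gives a projective plane, in which the lifts of the beams are $n=Nk$ closed curves.
No vertex has multiplicity greater than $m$.

\emph{The curves form an arrangement of pseudolines.}
Work in the universal cover of the stack, and let $B$ be a lift of beam $i$.
Its arm $i$ starts to the right of its arm $-i$, so by the crossing rule they never meet again.
Thus $B$ cuts off a region $R$, which meets the top line in an interval of length $k/2$.

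Let $B'\neq B$ be a lift of a beam $i'\leq i$.
Its apex lies outside $R$.
The labels of its arms lie in $[-i,i]$, and distinct lifts of one arm are disjoint.
So by the crossing rule, an arm of $B'$, followed from its apex, can cross $B$ only by entering $R$.
Hence $B'$ crosses $B$ once for each of its ends inside the interval.

The ends of all the lifts of one of our $n$ curves form an arithmetic progression with difference $k/2$.
If that curve is the image of $B$, no term lies strictly inside the interval.
Otherwise, exactly one does.
So each curve is simple, and every two curves cross exactly once.

\emph{Counting vertices.}
For a pseudoline $\ell$, let $X(\ell)$ be its number of crossings outside the blocks.
Let $E(\ell)$ be the sum of the positive parts of the excesses of its strands in the blocks.
Since $\ell$ has $n-1$ crossings in all, it has at most $\rho n+E(\ell)+X(\ell)$ vertices.

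By \eqref{eq:block} and $D(A)\leq\eta$, we have $\sum_\ell E(\ell)\leq\eta n^2$.
Before passing to the cover, the connectors contain $O(1)$ crossings, and the starting band of beam $i$ contains at most $2N(W_i+1)$.
By \eqref{eq:winding}, it follows that $\sum_\ell X(\ell)\leq4\eta n^2+O(k)\leq5\eta n^2$.

Consequently, at most $6\sqrt\eta\,n$ pseudolines have $E(\ell)+X(\ell)>\sqrt\eta\,n$.
Delete them.
At least $(1-6\sqrt\eta)n$ pseudolines remain, and each has at most $(\rho+\sqrt\eta)n$ vertices.
Here $k$ is any large odd integer, and further deletions increase neither $r$ nor $m$.
Taking $\eta$ small enough, we obtain the theorem for every sufficiently large number of pseudolines.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Write $m_p$ for the multiplicity of a vertex $p$.
Every arrangement $L$ of $n$ pseudolines satisfies
\[n\,r(L)\geq\sum_pm_p,\qquad\sum_pm_p(m_p-1)=n(n-1).\]

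\subsection{Multiplicity at most six}

The following argument is of the kind used by Melchior \cite{Mel41} and Shnurnikov \cite{Shn16}.
For simplicial arrangements, inequality \eqref{eq:t3} appears in the work of Geis \cite{Gei18}.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $t_i$ be the number of vertices of multiplicity $i$, and let $f$ be the number of faces.
Let $s$ be the sum of $j-3$ over all faces, where $j\geq3$ is the number of sides of the face.
Euler's formula gives
\begin{equation}\label{eq:euler}
f=1+\sum_i(i-1)t_i,\qquad t_2=3+s+t_4+2t_5+3t_6.
\end{equation}

Since $n\geq17$, every pseudoline has at least four vertices.
Call an edge \emph{light} if both of its ends are double points.
A light edge does not lie between two triangles, since otherwise the pseudolines crossing its ends would have only two vertices each.
Likewise, a quadrilateral with four light edges does not border triangles along two opposite sides.
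If it did, the pseudolines carrying its other two sides would have only three vertices each.

Give a face with $d$ double points among its corners the charge $d-1$.
The total charge is $4t_2-f$.
Let each triangle send one unit of charge across each of its light edges.
A triangle has at least $d-1$ light edges and receives nothing, so it ends with charge at most $0$.
A quadrilateral receives at most two units, so it ends with at most $5$.
A face with $j\geq5$ sides ends with at most $2j-1\leq5(j-3)$.
Hence $4t_2\leq f+5s$, which by \eqref{eq:euler} is equivalent to
\begin{equation}\label{eq:t3}
t_3+s\geq4+t_5+2t_6.
\end{equation}
Using \eqref{eq:euler} and \eqref{eq:t3}, we conclude that
\[
8\sum_i i\,t_i-3n(n-1)=10t_2+6t_3-4t_4-20t_5-42t_6=30+10s+6t_3+6t_4-12t_6>0.\qedhere
\]
\end{proof}

The optimal constant for $m(L)\leq4$ is $3/7$, by the same method.
The pattern given by $x$, $y$, $x+y$ and $x-y$ has $\rho=3/7$, while \eqref{eq:euler} gives $7\sum i\,t_i-3n(n-1)=8t_2+3t_3-8t_4>0$.

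\subsection{Arbitrary multiplicity}

The elementary proofs of Langer's inequality \cite{dBP26,KL26} attach vectors to the lines, and compare a second-moment bound at each vertex with a global one.
We use the same kind of bound at each vertex.
Since pseudolines have no coordinates, our vectors vary from place to place, and they come from the following identity.

\begin{lem}\label{lem:local}
For any $g_1,\dots,g_M\in\R^2$, there are $z_1,\dots,z_M$ in the closed unit disc such that
\[\sum_{a<b}|\det(g_a,g_b)|\left(\langle z_a,z_b\rangle+\tfrac13\right)=0.\]
\end{lem}
\begin{proof}
Discard the zero vectors.
After rotating, changing signs, reordering and rescaling, we may assume that $g_a=w_a(\sigma_a,1)$, where $w_a>0$, $\sum w_a=2$ and $\sigma_1\leq\dots\leq\sigma_M$.
Divide $[-1,1]$ into consecutive intervals of lengths $w_a$, and let $\sigma(t)=\sigma_a$ on the $a^{\rm th}$ interval.
Let $z_a$ be the mean over that interval of the unit vector
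\[z(t)=\bigl(1-2t^2,\ 2t\sqrt{1-t^2}\bigr).\]
The sum in the lemma equals
\[\iint_{t<t'}(\sigma(t')-\sigma(t))\left(\langle z(t),z(t')\rangle+\tfrac13\right)dt\,dt'.\]
This is linear in $\sigma$, so it suffices to treat a unit step at a point $s$.
Put $Y=\bigl(s-\frac23s^3,\ -\frac23(1-s^2)^{3/2}\bigr)$, so that $|Y|^2=\frac49-\frac13s^2$.
The integrals of $z$ over $[-1,s]$ and $[s,1]$ are $(\frac13,0)+Y$ and $(\frac13,0)-Y$.
The double integral is therefore $\frac19-|Y|^2+\frac13(1-s^2)=0$.
\end{proof}

\begin{lem}\label{lem:limit}
Consider a sequence of arrangements whose sizes $n$ tend to infinity, and let $\epsilon>0$.
There is a $\delta>0$ such that infinitely many of the arrangements satisfy
\[\sum_pm_p\geq\frac13\sum_{p:\ m_p\leq\delta n}m_p(m_p-1)-7\epsilon n^2.\]
\end{lem}
\begin{proof}
Represent each arrangement by a wiring diagram \cite[Chapter 6]{Fel04}.
This gives a sequence of permutations of $1,\dots,n$, from the identity to its reverse, with one step for each vertex $p$.
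That step reverses the $m_p$ pseudolines through $p$, which are consecutive and in increasing order.
Fix an integer $M>1/\epsilon$, and divide $1,\dots,n$ into consecutive \emph{classes} $1,\dots,M$, as equal in size as possible.

Draw a permutation as a path from the origin of $\R^2$, with a step $(a,1)/n$ for each entry of class $a$.
Break each reversal into adjacent transpositions.
A transposition within a class leaves the path unchanged.
A transposition of classes $a<b$ moves the path to the right, across a parallelogram of area $(b-a)/n^2$.
These parallelograms tile a convex polygon $Z^{(n)}$, and the polygons $Z^{(n)}$ converge to a polygon $Z$.
The reversal at $p$ sweeps out a convex, possibly degenerate, polygon $Z_p$ of diameter at most $2Mm_p/n$.

Define $h^{(n)}_a$ on $Z^{(n)}$ as follows.
At a corner of a path it is $1/n$ times the number of earlier steps of class $a$, and it is affine on each step and each parallelogram.
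These functions are Lipschitz, with a constant depending only on $M$.
For $a<b$, the Jacobian
\[\omega^{(n)}_{ab}=\det\bigl(\nabla h^{(n)}_b,\nabla h^{(n)}_a\bigr)\]
equals $1/(b-a)$ on the parallelograms of classes $a,b$, and vanishes on the others.
So $n^2\int_{Z_p}\omega^{(n)}_{ab}$ is the number of pairs of pseudolines of classes $a,b$ that cross at $p$.

Extend the $h^{(n)}_a$ to a fixed square containing all the polygons, keeping the Lipschitz bound.
Along a subsequence, they converge uniformly to Lipschitz functions $h_a$.
Jacobians of uniformly Lipschitz maps are continuous from uniform convergence to weak-$*$ convergence in $L^\infty$ (see \cite{Mul99}).
Hence $\omega^{(n)}_{ab}$ converges weak-$*$ to $\omega_{ab}=\det(\nabla h_b,\nabla h_a)$, which is nonnegative almost everywhere on $Z$.

There are continuous maps $z_1,\dots,z_M$ from the square to the closed unit disc such that
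\[\Phi=\sum_{a<b}\omega_{ab}\left(\langle z_a,z_b\rangle+\tfrac13\right)\qquad\text{satisfies}\qquad\int_Z|\Phi|<\epsilon.\]
To find them, approximate the gradients $\nabla h_a$ by simple functions, apply Lemma \ref{lem:local} to each value, and approximate the resulting $z_a$ in $L^1$ by continuous maps.
Define $\Phi^{(n)}$ like $\Phi$, with $\omega^{(n)}_{ab}$ in place of $\omega_{ab}$.
Choose $\delta>0$ so that each $z_a$ varies by at most $\epsilon$ on every set of diameter at most $2M\delta$.

Call $p$ \emph{small} if $m_p\leq\delta n$, and \emph{large} otherwise.
Two vertices lie on at most one common pseudoline, so the multiplicities of any $q$ vertices sum to at most $n+\binom q2$.
It follows that, for large $n$,
\begin{equation}\label{eq:large}
\text{there are at most }2/\delta+1\text{ large vertices, and }\sum_{p\text{ large}}m_p\leq n+O_\delta(1).
\end{equation}
Let $U^{(n)}$ be the union of the $Z_p$ over small $p$.
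Up to a null set, it is $Z^{(n)}$ with boundedly many convex polygons removed.
Along a further subsequence, its indicator function therefore converges in $L^1$ to that of a subset of $Z$.
Consequently
\begin{equation}\label{eq:phi}
\int_{U^{(n)}}\Phi^{(n)}\leq\epsilon+o(1).
\end{equation}

For each small $p$, choose a point $x_p\in Z_p$.
Give each pseudoline $\ell$ through $p$ the vector $y_\ell=z_a(x_p)$, where $a$ is the class of $\ell$.
Expanding $|\sum_\ell y_\ell|^2\geq0$ gives
\[\tfrac13m_p(m_p-1)-m_p\leq2\sum_{\ell<\ell'}\left(\langle y_\ell,y_{\ell'}\rangle+\tfrac13\right).\]
Sum this over the small vertices.
On the right, pairs within a class contribute at most $2\epsilon n^2$, since there are at most $(\epsilon/2+o(1))n^2$ of them.
By the choice of $\delta$, the other pairs contribute at most $2n^2\int_{U^{(n)}}\Phi^{(n)}+2\epsilon n^2$.
By \eqref{eq:phi}, the total is at most $(6\epsilon+o(1))n^2$.
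\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Suppose that one of the two bounds fails by a fixed multiple of $n$ along some sequence of arrangements.
Apply Lemma \ref{lem:limit} to that sequence, with $\epsilon$ small.

If $m(L)=o(n)$, then eventually every vertex is small.
So $n\,r(L)\geq n(n-1)/3-7\epsilon n^2$ infinitely often, a contradiction.

In general, each vertex $p$ is missed by some pseudoline, which meets the pseudolines through $p$ at distinct points.
Hence $m_p\leq r(L)$.
By \eqref{eq:large}, the large vertices contribute at most $r(L)(n+O_\delta(1))$ to $\sum m_p(m_p-1)$.
So, infinitely often,
\[n\,r(L)\geq\tfrac13\bigl(n^2-n\,r(L)\bigr)-7\epsilon n^2-O_\delta(n).\]
This gives $r(L)\geq(1/4-6\epsilon)n$ for infinitely many members of the sequence, again a contradiction.
\end{proof}

\section{Open problems}\label{sec:open}

Theorems \ref{thm:main} and \ref{thm:sharp} settle the asymptotic problem for multiplicity at most six.
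We do not know whether vertices of higher multiplicity allow a smaller constant.

\begin{prob}
Is there an $\epsilon>0$ for which arbitrarily large nontrivial arrangements of pseudolines satisfy $r(L)\leq(3/8-\epsilon)n$?
\end{prob}

By Theorem \ref{thm:transfer}, a single finite example on the torus would give a positive answer.
Theorems \ref{thm:transfer} and \ref{thm:lower} together show that every pattern has $\rho(A)\geq1/3$.

\begin{prob}
What is the infimum of $\rho(A)$ over all patterns? Is it $3/8$?
\end{prob}

The gap between the two constants in Theorem \ref{thm:lower} comes entirely from vertices of linear multiplicity.
Closing it would extend Han's bound, asymptotically, to pseudolines.

\begin{prob}
Does every nontrivial arrangement of $n$ pseudolines satisfy $r(L)\geq(1/3-o(1))n$?
\end{prob}

\end{document}
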